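# A Short Proof of Dimension Doubling and the Boundary Trace Formula for Reflecting Brownian Motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benjamini, Chen and Rohde showed that reflecting Brownian motion (RBM) in a bounded Sobolev extension domain doubles the Hausdorff dimension of all time sets simultaneously. They also found the dimensions of its boundary occupation time and boundary trace. We give a short proof of all three results, the same for every $n\ge2$. One moment bound for stationary RBM replaces the Gaussian estimates, capacities and subordination used before.

## 1. Introduction

Fix $n\ge2$ and a bounded domain $D\subset\mathbf R^n$. RBM in $D$ is the diffusion $X$ that moves as a Brownian motion inside $D$ and is kept in $\overline D$ by normal reflection. A rough boundary has no normal vector, and $X$ is then defined through the Dirichlet integral on $W^{1,2}(D)$, as recalled in Section 2. We assume that functions in $W^{1,2}(D)$ extend boundedly to $\mathbf R^n$. By Jones [J], this covers bounded uniform domains, such as Lipschitz domains and the von Koch snowflake.

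Kaufman [Ka] discovered that planar Brownian motion doubles the dimension of all time sets at once. Benjamini, Chen and Rohde [BCR, Theorem 3.1, Corollary 4.3, Theorem 5.1] extended this to RBM and applied it to the boundary. They proved that, from every starting point in $\overline D$, almost surely
$$\dim_H X(E)=2\dim_H E\quad\text{for all Borel sets }E\subset[0,\infty),\tag{1.1}$$
$$\dim_H\{t\ge0:X_t\in\partial D\}=1-\frac{n-\dim_H\partial D}{2},\tag{1.2}$$
$$\dim_H\big(X[0,\infty)\cap\partial D\big)=2+\dim_H\partial D-n.\tag{1.3}$$

Their proof of (1.1) uses the Lyons–Zheng decomposition, two-sided Gaussian estimates and capacity bounds. In the plane it also needs subordination and heat kernel estimates for jump processes. Their proof of (1.2) compares polar sets of subordinated RBM with those of stable processes.

Later general results use similar tools. The criterion of Sun, Xiao, Xu and Zhai [SXXZ] for (1.1) assumes two-sided bounds on transition probabilities, and its proof uses subordination in the critical dimension. Shiozawa and Wang [SW] obtain formulas like (1.2) from heat kernel estimates and subordination.

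Our proof works with the stationary process, whose expectations are inner products in $L^2(D)$. The extension property then bounds every moment of $\int_0^1V(X_t)\,dt$ by a Euclidean Riesz potential of $V$. It follows that weighted occupation measures give small mass to all small balls. A constant weight yields (1.1), and a smoothed Frostman measure on $\partial D$ yields the lower bounds in (1.2) and (1.3).

The ingredients have known sources.

- The covering argument goes back to Kaufman; see [MP, Section 9.4]. Zhan [Z, Section 2] formulates it, for SLE, in terms of Hölder continuity and an occupation bound. Lemma 3.5 is essentially his lemma.
- Lemma 2.1 is a form bound familiar from Schrödinger operators; see [S].
- Lemma 3.2 is the weighted $L^2$ argument of Gaffney and Davies [D].
- Lemma 3.3 is a Hilbert space version of Khas'minskii's lemma [Kh], based on Kac's moment formula [FP].
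- Integrability of Riesz potentials of occupation measures is studied by Hinz, Tölle and Viitasaari [HTV].

What we add is their combination in Lemma 3.4, which needs no pointwise information about the process and serves for all three formulas. The proofs quote only textbook results: the construction of a diffusion from a regular Dirichlet form, Sobolev's representation formula and embedding theorem, Kolmogorov's criteria, and Frostman's lemma.

Section 2 sets up the process and proves the one analytic inequality needed for the dimension formulas. Section 3 proves (1.1). It also constructs RBM from every point of $\overline D$, which is the only step that uses a smoothing bound for the semigroup. Sections 4 and 5 prove (1.2) and (1.3), with $\partial D$ replaced by any compact subset of $\overline D$ of dimension greater than $n-2$.

Up to constants, the arguments apply unchanged to symmetric reflecting diffusions with bounded, measurable, uniformly elliptic coefficients. We do not treat the jump processes mentioned in the remarks of [BCR].

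## 2. Extension domains and stationary RBM

Throughout, $D\subset\mathbf R^n$, $n\ge2$, is a bounded domain admitting a bounded linear operator
$$T:W^{1,2}(D)\to W^{1,2}(\mathbf R^n),\qquad Tu=u\ \text{ a.e. on }D.\tag{2.1}$$
For $n\ge3$ this is a hypothesis of [BCR, Theorem 3.1]. For $n=2$ that theorem assumes an extension operator $\widetilde T$ for $D\times(0,1)$, and then $Tu=\int_0^1\widetilde T(u\otimes1)(\cdot,t)\,dt$ satisfies (2.1). So every domain in that theorem is covered. Its additional hypotheses are now known to follow from (2.1), by [HKT] and [KZ].

Balls are open, and $2B$ is the ball concentric with $B$ of twice the radius. Constants $c,C>0$ may depend on $D$ and on the exponents fixed in the argument at hand.

Let $m(A)=|A\cap D|/|D|$, regarded as a probability measure on $\overline D$. Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(m)$ and $\|\cdot\|_p$ for the norm of $L^p(m)$. On $W^{1,2}(D)$ put
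$$\mathcal E(u,v)=\frac12\int\nabla u\cdot\nabla v\,dm,\qquad \mathcal E_1(u,v)=\mathcal E(u,v)+\langle u,v\rangle,\qquad \|u\|_{1,2}=\mathcal E_1(u,u)^{1/2}.$$
For a Borel function $V\ge0$ on $\overline D$ and $\beta>0$, define
$$U_\beta(V)=\sup_{y\in\mathbf R^n}\int\frac{V(x)}{|x-y|^\beta}\,m(dx).$$

**Lemma 2.1.** *If $\beta>n-2$, then for all Borel $V\ge0$ and $u\in W^{1,2}(D)$,*
$$\int Vu^2\,dm\le C\,U_\beta(V)\,\|u\|_{1,2}^2 .$$

**Proof.** Fix a ball $B_0\supset\overline D$ and $\chi\in C_c^\infty(B_0)$ equal to $1$ on $D$. The function $w=\chi\,Tu$ satisfies $\int|\nabla w|^2dy\le C\|u\|_{1,2}^2$. Sobolev's representation formula [GT, Lemma 7.14] gives
$$|w(x)|\le C\int_{B_0}|\nabla w(y)|\,|x-y|^{1-n}\,dy\quad\text{a.e.}$$
By Cauchy–Schwarz, for a.e. $x\in D$,
$$u(x)^2\le C\int_{B_0}\frac{dy}{|x-y|^{2n-2-\beta}}\ \int_{B_0}\frac{|\nabla w(y)|^2}{|x-y|^\beta}\,dy .$$
The first integral is bounded in $x$ because $2n-2-\beta<n$. Integrate against $V\,dm$ and apply Fubini's theorem. $\square$

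By (2.1), restrictions of functions in $C_c^\infty(\mathbf R^n)$ are dense in $W^{1,2}(D)$. Hence $\mathcal E$ is a regular, strongly local Dirichlet form on $L^2(\overline D;m)$. Let $(P_t)$ be its semigroup and $G=\int_0^\infty e^{-t}P_t\,dt$. For $f\in L^2(m)$ and $t>0$, the functions $P_tf$ and $Gf$ lie in $W^{1,2}(D)$, the map $t\mapsto P_tf$ is differentiable in $L^2(m)$, and
$$\langle\partial_tP_tf,v\rangle=-\mathcal E(P_tf,v),\qquad \mathcal E_1(Gf,v)=\langle f,v\rangle\qquad(v\in W^{1,2}(D)).\tag{2.2}$$

RBM is the $m$-symmetric diffusion associated with $\mathcal E$ [FOT, Theorems 7.2.1 and 7.2.2]. It has infinite lifetime since $P_t1=1$. Let $\mathbf P$ be its law on $C([0,\infty),\overline D)$ with initial distribution $m$, and let $\mathbf E$ be the expectation. Under $\mathbf P$ the coordinate process $X$ is stationary.

Write $\theta_tX=(X_{t+s})_{s\ge0}$. For a probability density $g$ with respect to $m$, let $d\mathbf P_g=g(X_0)\,d\mathbf P$. The Markov property and the symmetry of $P_t$ show that
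$$\text{under }\mathbf P_g,\ \text{the path }\theta_tX\text{ has law }\mathbf P_{P_tg}.\tag{2.3}$$

The Dirichlet form determines the process only for starting points outside an exceptional set. We therefore specify what it means to start from a given point.

**Definition 2.2.** A law $\mathbf P^x$ on $C([0,\infty),\overline D)$ is an *RBM started at $x\in\overline D$* if $X_0=x$ almost surely and, for each $t>0$, the path $\theta_tX$ has law $\mathbf P_g$ for some probability density $g$.

Any version of RBM with a transition density $p(t,x,y)$, as used in [BCR], satisfies this definition with $g=|D|\,p(t,x,\cdot)$. Proposition 3.6 shows that such a law exists for every $x\in\overline D$, and our theorems hold for every choice of it. We need only the following consequence of the definition:
$$\mathbf P(\Gamma)=1\quad\Longrightarrow\quad\mathbf P^x\big(\theta_{1/j}X\in\Gamma\text{ for all }j\ge1\big)=1.\tag{2.4}$$

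For $s>0$, let $\mathcal H^s_*(A)$ be the infimum of $\sum_ir_i^s$ over countable covers of $A$ by balls of radii $r_i\le1$. This content is countably subadditive, and $\dim_HA=\inf\{s>0:\mathcal H^s_*(A)=0\}$. The dimension of a countable union is the supremum of the dimensions.

**Definition 2.3.** The domain $D$ is an *$n$-set* if $m(B(z,\rho))\ge c\rho^n$ for all $z\in D$ and $0<\rho\le1$.

The inequality then holds for $z\in\overline D$ too, with a smaller $c$. As in [BCR], we assume it for (1.2) and (1.3). It is automatic under (2.1), by [HKT].

## 3. Uniform Dimension Doubling for RBM

**Theorem 3.1.** *Let $D\subset\mathbf R^n$, $n\ge2$, be a bounded domain satisfying (2.1). Then, almost surely under $\mathbf P$ and under $\mathbf P^x$ for every $x\in\overline D$,*
$$\dim_HX(E)=2\dim_HE\qquad\text{for all }E\subset[0,\infty).$$

The upper bound comes from the modulus of continuity.

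**Lemma 3.2.** *For every $k\ge1$ and $s,t\ge0$, we have $\mathbf E|X_t-X_s|^k\le C_k|t-s|^{k/2}$. Consequently, $\mathbf P$-a.s., $X$ is Hölder continuous on $[0,1]$ of every order less than $1/2$.*

**Proof.** Fix $\xi\in\mathbf R^n$. Put $\varphi(x)=e^{\xi\cdot x}$, $u_t=P_t\varphi$ and $J(t)=\int u_t^2\varphi^{-2}\,dm$. Then $J$ is continuous and $J(0)=1$. Since $D$ is bounded, $u_t\varphi^{-2}\in W^{1,2}(D)$, so (2.2) gives
$$J'(t)=-2\mathcal E(u_t,u_t\varphi^{-2})=\int\big(2u_t\,\xi\cdot\nabla u_t-|\nabla u_t|^2\big)\varphi^{-2}\,dm\le|\xi|^2J(t).$$
Therefore
$$\mathbf E\,e^{\xi\cdot(X_t-X_0)}=\int u_t\varphi^{-1}\,dm\le J(t)^{1/2}\le e^{|\xi|^2t/2}.$$
Taking $\xi=\pm t^{-1/2}e_i$, $1\le i\le n$, bounds all moments of $(X_t-X_0)/\sqrt t$ uniformly in $t$. Stationarity and Kolmogorov's continuity criterion [RY, Theorem I.2.1] finish the proof. $\square$

For the lower bound we show that the path cannot spend much time in any small ball.

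**Lemma 3.3.** *If $\beta>n-2$, then for every Borel $V\ge0$ and integer $k\ge1$,*
$$\mathbf E\Big(\int_0^1V(X_t)\,dt\Big)^k\le e\,k!\,\big(C\,U_\beta(V)\big)^k .$$

**Proof.** By monotone convergence we may assume that $V$ is bounded. Let $\kappa=CU_\beta(V)$, with $C$ from Lemma 2.1, and set $Ru=G(Vu)$. By (2.2), Cauchy–Schwarz and Lemma 2.1,
$$|\mathcal E_1(Ru,v)|=\Big|\int Vuv\,dm\Big|\le\kappa\,\|u\|_{1,2}\|v\|_{1,2}.$$
Thus $R$ has norm at most $\kappa$ on $W^{1,2}(D)$. Ordering the times and using the Markov property,
$$\mathbf E\Big(\int_0^1V(X_t)\,dt\Big)^k\le e\,k!\int_{0<t_1<\dots<t_k<\infty}e^{-t_k}\,\mathbf E\prod_{i=1}^kV(X_{t_i})\ dt_1\cdots dt_k=e\,k!\,\langle1,R^k1\rangle .$$
Finally, $\langle1,R^k1\rangle\le\|R^k1\|_{1,2}\le\kappa^k$, because $\|1\|_{1,2}=1$. $\square$

For a Borel function $f\ge0$, define the weighted occupation measure
$$L_f(A)=\int_0^1f(X_t)\,\mathbf 1_A(X_t)\,dt,$$
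and write $L$ for the case $f\equiv1$.

**Lemma 3.4.** *Let $0<s<d+2-n$ and $U_d(f)\le1$. There is a random variable $M\ge0$ such that*
$$L_f(B)\le Mr^s\quad\text{for every ball }B\text{ of radius }r\le1,$$
*and $\mathbf EM^2\le C$, where $C$ depends only on $D$, $d$ and $s$.*

**Proof.** Choose $\sigma\in(s,d+2-n)$ and an integer $k\ge2$ with $n/k\le\sigma-s$. Put $\beta=d-\sigma$, so that $\beta>n-2$. For $z\in\mathbf R^n$ let
$$V_z(x)=f(x)|x-z|^{-\sigma},\qquad I(z)=\int_0^1V_z(X_t)\,dt .$$
Since
$$|x-y|^{-\beta}|x-z|^{-\sigma}\le|x-y|^{-d}+|x-z|^{-d},$$
we have $U_\beta(V_z)\le2$. Lemma 3.3 gives $\mathbf EI(z)^k\le C$ for all $z$. Let $D'=\{z:\operatorname{dist}(z,D)\le2\}$ and
$$M_0=\Big(\int_{D'}I(z)^k\,dz\Big)^{1/k}.$$
Then $\mathbf EM_0^k\le C$, and hence $\mathbf EM_0^2\le C$.

Let $B$ have radius $r\le1$. If $B$ misses $\overline D$, then $L_f(B)=0$. Otherwise $B\subset D'$, and $I(z)\ge(2r)^{-\sigma}L_f(B)$ for every $z\in B$. Therefore
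$$L_f(B)\le(2r)^\sigma|B|^{-1/k}M_0\le CM_0\,r^{\sigma-n/k}\le CM_0\,r^s.\qquad\square$$

The next lemma is deterministic. It turns occupation bounds into covers of time sets.

**Lemma 3.5.** *Let $a>2$, and let $X$ be Hölder continuous on $[0,1]$ of some order greater than $1/a$. There is $r_0\in(0,1/2]$ such that, for every $\delta>0$ and every ball $B$ of radius $r\le r_0$,*
$$\mathcal H^\delta_*\big(\{t\in[0,1]:X_t\in B\}\big)\le2\,r^{a(\delta-1)}L(2B).$$

**Proof.** Choose $r_0$ so that $|X_t-X_s|\le r$ whenever $s,t\in[0,1]$, $|t-s|\le r^a$ and $r\le r_0$. Divide $[0,1]$ into equal intervals of length between $r^a/2$ and $r^a$. If $X$ visits $B$ during one of them, it stays in $2B$ throughout that interval. So at most $2r^{-a}L(2B)$ of the intervals contain a visit, and each lies in a ball of radius $r^a$. $\square$

**Proof of Theorem 3.1.** We first work under $\mathbf P$, with $E\subset[0,1]$. A Hölder map of order $\alpha$ multiplies dimension by at most $1/\alpha$. Lemma 3.2 therefore gives $\dim_HX(E)\le2\dim_HE$ for all such $E$, almost surely.

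For the converse, fix $0<b<2<a$ and choose $d\in(n-2+b,n)$. Since $U_d(1)<\infty$, Lemma 3.4 applies to a positive constant $f$. Thus, almost surely, there is $M<\infty$ with $L(B)\le Mr^b$ for all balls of radius $r\le1$. Fix a path with this property to which Lemma 3.5 applies.

Let $E\subset[0,1]$ and $\gamma>\dim_HX(E)$, and put $\delta=(\gamma+a-b)/a$. For $0<\varepsilon<r_0^\gamma$, cover $X(E)$ by balls $B_i$ whose radii satisfy $\sum r_i^\gamma<\varepsilon$. Then every $r_i\le r_0$, and
$$\mathcal H^\delta_*(E)\le\sum_i2\,r_i^{a(\delta-1)}M(2r_i)^b\le8M\sum_ir_i^\gamma\le8M\varepsilon .$$
Hence $\dim_HE\le(\gamma+a-b)/a$. The exceptional null set depends only on $a$ and $b$. Letting $\gamma\downarrow\dim_HX(E)$, and then $a\downarrow2$ and $b\uparrow2$ along sequences, gives $2\dim_HE\le\dim_HX(E)$.

By stationarity, the equality holds $\mathbf P$-a.s. for all subsets of each interval $[j,j+1]$, and hence for all $E\subset[0,\infty)$. By (2.4), it holds $\mathbf P^x$-a.s. for all the sets $E\cap[1/j,\infty)$. Take the supremum over $j$; the single time $0$ affects neither side. $\square$

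It remains to check that the process can be started anywhere. This fact is not used in the dimension computations.

**Proposition 3.6.** *For every $x\in\overline D$ there is an RBM started at $x$.*

**Proof.** We begin with Nash's argument [N]. By (2.1) and the Sobolev embedding on $\mathbf R^n$, there is $q>2$ with $\|u\|_q\le C\|u\|_{1,2}$. Put $N=q/(q-2)$. For a bounded probability density $g$, let $u_t=e^{-t}P_tg$ and $\phi(t)=\|u_t\|_2^2$. Since $\|u_t\|_1\le1$, Hölder's inequality and (2.2) give
$$\phi(t)^{1+1/N}\le\|u_t\|_q^2\le C\,\mathcal E_1(u_t,u_t)=-\tfrac C2\,\phi'(t).$$
Thus $(\phi^{-1/N})'\ge c$, and
$$\|P_tg\|_2\le Ce^t\,t^{-N/2}.\tag{3.1}$$

Fix $\tau>0$ and an integer $k>\max(4,2N)$. Constants may now depend on $\tau$, but not on $g$. By (2.3), Cauchy–Schwarz, (3.1) and Lemma 3.2, for $0<s<t\le\tau$,
$$\mathbf E_g|X_t-X_s|^k\le\|P_sg\|_2\,\big(\mathbf E|X_{t-s}-X_0|^{2k}\big)^{1/2}\le Cs^{-k/4}(t-s)^{k/2}.$$
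When $t\le2s$, this yields
$$\|X_t-X_s\|_{L^k(\mathbf P_g)}\le C(t-s)^{1/4}.\tag{3.2}$$
Summing over the intervals $[2^{-i-1}t,2^{-i}t]$, $i\ge0$, gives (3.2) for $s=0$. If $t>2s$, then $t<2(t-s)$, and (3.2) follows by comparing both $X_t$ and $X_s$ with $X_0$. So (3.2) holds for all $0\le s<t\le\tau$. Since $k/4>1$ and $\overline D$ is compact, the laws $\mathbf P_g$ are tight by Kolmogorov's tightness criterion [RY, Theorem XIII.1.8].

Let $g_j$ be the normalized indicator of $D\cap B(x,1/j)$, and let $\mathbf P^x$ be a subsequential weak limit of $\mathbf P_{g_j}$. Then $X_0=x$ almost surely under $\mathbf P^x$.

Fix $t>0$. By (3.1), along a further subsequence $P_tg_j$ converges weakly in $L^2(m)$ to a probability density $g$. For a bounded continuous function $\Phi$ on path space, define $h$ by $h(X_0)=\mathbf E[\Phi(X)\mid X_0]$. By (2.3),
$$\mathbf E^x\Phi(\theta_tX)=\lim_j\langle P_tg_j,h\rangle=\langle g,h\rangle=\mathbf E_g\Phi(X).$$
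So $\theta_tX$ has law $\mathbf P_g$ under $\mathbf P^x$. $\square$

**Remark 3.7.** There is a further reason to avoid Gaussian estimates: the lower bound stated in [BCR, (3.6)] does not follow from (2.1) alone. Let $n\ge3$. Let $D$ coincide near $0$ with the double cone $\{|x'|<|x_n|\}$ and be Lipschitz elsewhere, with the two halves joined by a handle. Near $0$, extend a function from the two halves separately and glue the extensions with cutoffs depending only on $x/|x|$. Hardy's inequality then gives (2.1); compare [AB].

Choose a bounded smooth $\psi$ on $D$, with bounded gradient, that near $0$ equals $0$ on the lower half and $1$ on the upper half. The proof of Lemma 3.2, with $\lambda\psi(x)$ in place of $\xi\cdot x$, gives
$$\mathbf E\,e^{\lambda(\psi(X_t)-\psi(X_0))}\le e^{C\lambda^2t}.$$
Hence $\mathbf P(\psi(X_t)-\psi(X_0)\ge1)\le e^{-c/t}$. A Gaussian lower bound in the Euclidean distance would make this probability at least $ct^{n/2}$ for small $t$. The theorems of this paper nevertheless apply to this domain.

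## 4. Occupation Time of the Boundary

For a compact set $F\subset\overline D$, let $S_F=\{t\ge0:X_t\in F\}$.

**Theorem 4.1.** *Let $D$ be a bounded domain that satisfies (2.1) and is an $n$-set. Let $F\subset\overline D$ be compact with $\dim_HF>n-2$. Then for every $x\in\overline D$,*
$$\dim_HS_F=1-\frac{n-\dim_HF}{2}\qquad\mathbf P^x\text{-a.s.}$$

**Proof.** By (2.4), it suffices to prove the formula under $\mathbf P$.

*Upper bound.* Fix $\gamma>\dim_HF$ and $a>2$, and put $\delta=1-(n-\gamma)/a>0$. For each $j\ge1$, choose a deterministic cover of $F$ by balls $B_{j,i}$ with $\sum_ir_{j,i}^\gamma\le2^{-j}$. Set
$$Z_j=\sum_ir_{j,i}^{\gamma-n}\,L(2B_{j,i}).$$
By stationarity, $\mathbf EL(2B_{j,i})=m(2B_{j,i})\le Cr_{j,i}^n$. Thus $\mathbf EZ_j\le C2^{-j}$, and $Z_j\to0$ almost surely. For large $j$ all the radii are below $r_0$, so Lemmas 3.2 and 3.5 give
$$\mathcal H^\delta_*(S_F\cap[0,1])\le2Z_j\longrightarrow0 .$$
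By stationarity, $\dim_HS_F\le\delta$ almost surely. Let $\gamma\downarrow\dim_HF$ and $a\downarrow2$ along sequences.

*Lower bound with positive probability.* Fix $0<s<\dim_HF+2-n$, and choose $d,d'$ with $s+n-2<d<d'<\dim_HF$. Frostman's lemma [MP, Theorem 4.30] provides a probability measure $\mu$ on $F$ with $\mu(B(y,r))\le Cr^{d'}$ for all $y$ and $r$. Summing over dyadic annuli shows that
$$\Lambda:=\sup_{y\in\mathbf R^n}\int|z-y|^{-d}\,\mu(dz)<\infty .$$
For $0<\rho\le1$, put $f_\rho(x)=c_0\,\rho^{-n}\mu(B(x,\rho))$. By Fubini's theorem,
$$\int\frac{f_\rho(x)}{|x-y|^d}\,m(dx)\le\frac{c_0}{|D|\rho^n}\int_{|h|<\rho}\int\frac{\mu(dz)}{|z+h-y|^d}\,dh\le Cc_0\Lambda .$$
So we can fix $c_0>0$ such that $U_d(f_\rho)\le1$ for every $\rho$. Since $D$ is an $n$-set,
$$\mathbf EL_{f_\rho}(\mathbf R^n)=\int f_\rho\,dm=c_0\rho^{-n}\int m(B(z,\rho))\,\mu(dz)\ge c_1>0,\tag{4.1}$$
with $c_1$ independent of $\rho$.

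For $\rho\ge0$, let
$$K_\rho=\{y\in X[0,1]:\operatorname{dist}(y,F)\le\rho\}.$$
An open cover of $K_\rho$ also covers the corresponding set for every nearby path. Hence $\mathcal H^s_*(K_\rho)$ is an upper semicontinuous, and so measurable, function of the path.

For $\rho>0$, the measure $L_{f_\rho}$ is carried by $K_\rho$. Let $M_\rho$ be the variable given by Lemma 3.4 for $f_\rho$. Summing its bound over covers of $K_\rho$ gives, almost surely,
$$L_{f_\rho}(\mathbf R^n)\le M_\rho\,\mathcal H^s_*(K_\rho).$$
By (4.1) and Cauchy–Schwarz,
$$c_1^2\le\mathbf EM_\rho^2\cdot\mathbf E\big[\mathcal H^s_*(K_\rho)^2\big]\le C\,\mathbf E\big[\mathcal H^s_*(K_\rho)^2\big],$$
with $C$ independent of $\rho$.

As $\rho\downarrow0$, the compact sets $K_\rho$ decrease to $K_0=X[0,1]\cap F$. Every open cover of $K_0$ therefore covers $K_\rho$ for small $\rho$, so $\mathcal H^s_*(K_\rho)\downarrow\mathcal H^s_*(K_0)$. These contents are bounded by $\mathcal H^s_*(\overline D)<\infty$. By dominated convergence, the event
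$$\Gamma=\{\mathcal H^s_*(X[0,1]\cap F)>0\}$$
has positive probability.

*Lower bound with probability one.* Let $A$ be the event that $\theta_jX\in\Gamma$ for infinitely many integers $j$. It is invariant under $\theta_1$, and $\mathbf P(A)\ge\mathbf P(\Gamma)>0$ by stationarity. Define $h$ by $h(X_0)=\mathbf P(A\mid X_0)$. Invariance and the Markov property give
$$\mathbf P(A\mid X_t,\ t\le j)=h(X_j),$$
and in particular $P_1h=h$. By the spectral theorem, $h\in W^{1,2}(D)$ and $\mathcal E(h,h)=0$. As $D$ is connected, $h$ is constant a.e., equal to $\mathbf P(A)$. Martingale convergence gives $\mathbf 1_A=\lim_jh(X_j)=\mathbf P(A)$ almost surely, so $\mathbf P(A)=1$.

On $A$, the set $X(S_F)=X[0,\infty)\cap F$ has dimension at least $s$. By Theorem 3.1, $\dim_HS_F\ge s/2$ almost surely. Let $s\uparrow\dim_HF+2-n$ along a sequence. $\square$

**Corollary 4.2.** *For $D$ as in Theorem 4.1, formula (1.2) holds $\mathbf P^x$-a.s. for every $x\in\overline D$.*

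**Proof.** Since $D$ is bounded, the orthogonal projection of $\partial D$ onto a hyperplane contains that of $D$, which is open and nonempty. Hence $\dim_H\partial D\ge n-1$, and Theorem 4.1 applies to $F=\partial D$. $\square$

## 5. Trace of RBM on the Boundary

**Theorem 5.1.** *Let $D$ and $F$ be as in Theorem 4.1. Then for every $x\in\overline D$,*
$$\dim_H\big(X[0,\infty)\cap F\big)=2+\dim_HF-n\qquad\mathbf P^x\text{-a.s.}$$
*In particular, (1.3) holds.*

**Proof.** We have $X[0,\infty)\cap F=X(S_F)$. Theorem 3.1 holds for all time sets at once, so it applies to the random set $S_F$. Now use Theorem 4.1. $\square$

**Example 5.2** ([BCR, Section 5]). In a bounded Lipschitz domain, the boundary occupation time has dimension $1/2$ and the boundary trace has dimension $1$, whatever $n\ge2$ is. In the von Koch snowflake, these dimensions are $\log2/\log3$ and $\log4/\log3$.
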